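\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Id}{\mathit{Id}}

\title{Deciding Endogeny of Finite-State Recursions on Random Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider distributional equations $X \stackrel{d}{=} g(X_1,\ldots,X_N)$ in which the unknown is a law on a finite set, and the function $g$ and its arity $N$ are random. Each solution labels a Galton--Watson tree with states, and is called endogenous if the tree determines the labels. We prove that a solution is endogenous if and only if, almost surely, only finitely many vertices are pivotal for the root. No moment, monotonicity or irreducibility assumption is needed. This settles the critical case of Warren's spectral criterion. It also answers a question of Johnson, Podder and Skerman: their criterion for two-state automata fails for larger automata, and we determine what replaces it. Finally, we obtain a strongly polynomial algorithm that decides endogeny.
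\end{abstract}

\section{Introduction}

This paper is about equations of the form
\[
  X \stackrel{d}{=} g(X_1,\ldots,X_N),
\]
where $S$ is a finite set of \emph{states}, $g: S^N \to S$ is a random \emph{rule} of random arity $N$, and $X, X_1, X_2, \ldots$ are independent of $g$ and of each other, with a common law $\nu$ on $S$. A law $\nu$ that satisfies the equation is a \emph{fixed point}. Unfolding the equation gives a Galton--Watson tree with a rule and a state at each vertex. Every state has law $\nu$ and is computed by the rule from the states of the children. Following Aldous and Bandyopadhyay~\cite{AB}, we call $\nu$ \emph{endogenous} if the state of the root is a function of the tree and its rules.

For example, let $S=\{0,1\}$, and choose the rule by a fair coin from one of the sets
\[
  \{\, x \wedge y,\; x \vee y \,\} \qquad\text{or}\qquad \{\, (x,y)\mapsto x,\; (x,y) \mapsto y \,\}.
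\]
In both cases every law is a fixed point. In the first case every law is endogenous~\cite{PW}. In the second case the state of the root is copied along an infinite path, and the tree carries no information about it.

Such recursions describe games on random trees~\cite{MS}, the limits of message passing on sparse random graphs, and properties of trees defined by automata~\cite{JPS}. They usually have several fixed points. The endogenous ones are those whose entries are probabilities of actual properties of the tree that obey the recursion. Given a recursion and a fixed point $\nu$, we address two problems: (1) find a necessary and sufficient condition for $\nu$ to be endogenous, and (2) decide that condition efficiently.

Endogeny is equivalent to \emph{bivariate uniqueness}: if two copies of the recursion use the same rules, then the diagonal coupling must be their only joint fixed point with both marginals $\nu$~\cite{AB,MSS}. For finitely many rules this is a universal sentence over the reals. It gives a procedure for Problem~(2) in the counting hierarchy, by the recent preprint~\cite{Meiburg}, but no structural answer to Problem~(1).

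Two earlier works come close to such an answer. Warren~\cite{Warren} linearizes the bivariate equation at the diagonal for finite-state recursions on the binary tree. With $M$ the resulting matrix, he proves endogeny if the spectral radius $\rho(M)$ is below~$1$, and non-endogeny if it is above~$1$. For $\rho(M)=1$ he proves endogeny under additional irreducibility and non-degeneracy hypotheses. Johnson, Podder and Skerman~\cite{JPS} study \emph{automata}, which have one symmetric rule for each arity, and call endogenous fixed points \emph{interpretable}. They introduce the \emph{pivot tree}, formed by the vertices at which some change of state would change the state of the root. For two states and a finite logarithmic moment of $N$, they show that $\nu$ is endogenous iff the pivot tree is a subcritical or critical branching process. For more states they show that subcriticality is sufficient, and ask whether the two-state theorem extends. The critical case cannot be dismissed as exceptional. It is where phase transitions take place, and both examples above have $M=\Id$ for every $\nu$ of full support.

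Our first result solves Problem~(1): \emph{a fixed point is endogenous iff its pivot tree is almost surely finite}. This holds for every finite $S$ and every law of the rule, even if $\E N=\infty$. We also construct automata whose pivot tree is critical and yet infinite, so the criterion of~\cite{JPS} does not extend as stated.

Our second result solves Problem~(2). It rests on an idea of Esparza, Gaiser and Kiefer~\cite{EGK}. They decide whether the least fixed point of a probabilistic system of polynomials is the trivial fixed point $(1,\ldots,1)$ by splitting the system into strongly connected components and locating the spectral radius of each Jacobian by Gaussian elimination. This replaces the linear programs of~\cite{EY}. For us the trivial fixed point is the diagonal coupling. The bivariate equation is not monotone in the disagreement probabilities, so their theorem does not apply to it. Our first result replaces it by the extinction equations of the pivot tree, which are monotone but have exponentially many variables. We show that the test can nevertheless be run on the components of $M$, which has fewer than $|S|^2$ rows. The critical components are then classified as linear or superlinear by a graph search on triples of states. The resulting algorithm is strongly polynomial.

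The main difficulty is the proof of the first result in the critical case. We pass to a smallest quotient of the recursion and find there an eigenvector of $M$ that is a squared Euclidean distance. If endogeny fails, this eigenvector forces equality in the Efron--Stein inequality, which produces pivotal vertices at every depth. If the pivot tree is infinite, the eigenvector bounds the rate at which the root reacts to a Markov dynamics on a deep level, which rules out endogeny. Influences and orthogonal decompositions were used for endogeny in~\cite{JPS,Warren}, and dynamics on the boundary of the tree appear in~\cite{Warren}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:pivot} decides finiteness of the pivot tree and presents the critical automata. Section~\ref{sec:endo} proves that finiteness is equivalent to endogeny, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

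\paragraph{\em Vectors and matrices.}
The spectral radius of a square matrix $A$ is written $\rho(A)$. By the Perron--Frobenius theorem~\cite{BP}, an irreducible nonnegative matrix has strictly positive left and right eigenvectors for $\rho(A)$. We allow the entry $\infty$, with $0\cdot\infty=0$, and put $\rho(A)=\infty$ if $A$ is irreducible and has such an entry. The principal submatrix of $A$ on an index set $C$ is $A_C$.

\paragraph{\em Recursions and tree processes.}
A \emph{recursion} consists of a finite set $S$ and a finite or countable family of rules $g:S^k\to S$, with probabilities $p(g)>0$ that sum to~$1$. The arity $k\ge0$ depends on the rule, and different rules may be the same function. A law $\nu$ on $S$ is a \emph{fixed point} if
\[
  \nu(a)=\sum_g p(g)\sum_{x:\,g(x)=a}\ \prod_i \nu(x_i) \qquad\text{for all } a \in S.
\]
The support of a fixed point is closed under all rules. We restrict $S$ to it, so that $\nu(a)>0$ for all~$a$.

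The root $o$ draws a rule and receives as many children as its arity. The children do the same, independently. Let $\omega$ be the resulting tree with its rules, and let $\omega_n$ consist of the rules at depth less than $n$. Then $\omega_n$ determines the finite set $L_n$ of vertices at depth $n$, and a function $F_n:S^{L_n}\to S$ that evaluates the root. Kolmogorov's extension theorem provides states $X_u$ that obey all rules and such that, given $\omega_n$, the states on $L_n$ are independent with law $\nu$. The law of this \emph{tree process} $(\omega,X)$ is unique. Given $\omega_n$, the subtrees rooted in $L_n$, with their rules and states, are independent copies of $(\omega,X)$. We write $F_n(X)$ for $F_n((X_u)_{u\in L_n})$, and $X[u\leftarrow b]$ for $X$ with the entry $u$ replaced by~$b$.

Let $\pi_n$ be the conditional law of $X_o$ given $\omega_n$. By martingale convergence, $\pi_n$ tends almost surely to the conditional law $\pi$ of $X_o$ given $\omega$. The fixed point is \emph{endogenous} if $\pi$ is almost surely a point mass.

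A \emph{configuration of depth $n$} is a possible value of $\omega_n$ together with a vector in $S^{L_n}$. It determines all states down to depth $n$, and it has positive probability. So a statement about configurations holds almost surely iff it holds for all of them. Every state is the root state of some configuration of any given depth.

\paragraph{\em Flips and pairs.}
A \emph{flip} is a pair $(u,b)$ with $u$ a vertex and $b\neq X_u$. Its \emph{type} is $(X_u,b)$. Let $w$ be the parent of $u$, and let $b'$ be the value of the rule at $w$ after replacing $X_u$ by $b$. If $b'\ne X_w$, then $(u,b)$ is a \emph{child} of the flip $(w,b')$. A vertex is \emph{pivotal} if it carries a flip that descends, in zero or more steps, from a flip at the root. The pivotal vertices form the \emph{pivot tree}.

A \emph{translation} $t$ is given by a rule $g$, an argument position, and states $y_1,\ldots,y_{k-1}$ for the other positions. It acts as a map $S\to S$ through the free position, and has weight $p(g)\prod_j\nu(y_j)$. By a \emph{pair} we mean an ordered pair of distinct states. The \emph{pair matrix} $M$ is defined by
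\[
  M_{(a,b),(c,e)} = \text{total weight of the translations $t$ with $t(a)=c$ and $t(b)=e$.}
\]
The states of the vertices that branch off a path are independent with law $\nu$, and two values that have become equal stay equal further up. Summing over paths therefore gives
\begin{equation}\label{eq:paths}
  (M^n)_{(a,b),(c,e)} = \E\,\#\{u\in L_n : F_n(X[u\leftarrow a])=c,\ F_n(X[u\leftarrow b])=e\}.
\end{equation}
Given $\omega_n$, the state $X_u$ is independent of the other states on $L_n$. Hence
\begin{equation}\label{eq:flips}
  \E\big[\#\{\text{flips of type $(a,b)$ at depth $n$ descending from $(o,e)$}\} \mid X_o=c\big]
  = \frac{\nu(a)}{\nu(c)}\,(M^n)_{(a,b),(c,e)} .
\end{equation}
A pivotal vertex carries between $1$ and $|S|-1$ flips that reach the root. So if $M$ is finite, then $\rho(M)$ is the growth rate of the expected generation sizes of the pivot tree.

Draw an edge from $(a,b)$ to $(c,e)$ if $M_{(a,b),(c,e)}>0$. The strongly connected components of this graph are called \emph{components}. A component $C$ is \emph{subcritical}, \emph{critical} or \emph{supercritical} if $\rho(M_C)$ is less than, equal to or greater than~$1$. Let $M^{[K]}$ be defined like $M$, using only rules of arity at most $K$. Its entries are finite and increase to those of $M$. So if $C$ is supercritical, then for large $K$ the matrix $M^{[K]}_C$ is irreducible with spectral radius above~$1$.

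A \emph{$C$-flip} is a flip whose type lies in $C$. If a $C$-flip descends from another one, then all flips between them are $C$-flips. We call $C$ \emph{linear} if, in every configuration, the $C$-flips of a given depth that descend from a single $C$-flip at the root all sit at the same vertex. Otherwise $C$ is \emph{superlinear}.

\section{An algorithm for finiteness of the pivot tree}\label{sec:pivot}

We first reduce the question to single components. A component $C$ \emph{survives} if, with positive probability, there is an infinite sequence of $C$-flips that starts at the root and in which each flip is a child of the previous one.

\begin{lemma}\label{lem:reduce}
The pivot tree is infinite with positive probability iff some component survives.
\end{lemma}
\begin{proof}
One direction is immediate. For the other, note that the root has finitely many flips and that each flip has finitely many children. By K\"onig's lemma, an infinite pivot tree contains an infinite chain of flips. Each type in the chain has an edge to the previous type, so from some vertex on all types lie in one component. There are countably many possible vertices, and the subtree at each of them is a copy of the tree process. So some component survives.
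\end{proof}

The flips do not form a branching process, because flips at the same vertex share a subtree. We therefore group them. Fix a component $C$. A \emph{kind} is a pair $(a,B)$ with $\emptyset\neq B\subseteq S$ and $(a,b)\in C$ for all $b\in B$. Condition on $X_o=a$. Let $B_u$ be the set of all $b$ such that $(u,b)$ is a $C$-flip descending from some $(o,b')$ with $b'\in B$. The sets $B_v$ at the children $v$ of $u$ are determined by $B_u$, the rule at $u$, and the states of the children. Given a configuration, the subtrees below it are independent, and their laws depend only on their root states. Hence the vertices with $B_u\ne\emptyset$ form a multi-type branching process whose types are the kinds $(X_u,B_u)$. By K\"onig's lemma, $C$ survives iff this process survives with positive probability from some kind.

We use the following classical fact.

\begin{proposition}[\cite{Harris,EY}]\label{prop:harris}
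A branching process with finitely many types and bounded offspring numbers, whose mean matrix has spectral radius above $1$, survives with positive probability from some initial type.
\end{proposition}

The next lemma classifies the components. The recurrence argument in part~(c) adapts the usual proof that critical branching processes die out~\cite{Harris}.

\begin{lemma}\label{lem:survive}
Let $C$ be a component.
\begin{enumerate}
\item[(a)] If $C$ is subcritical, then it does not survive.
\item[(b)] If $C$ is supercritical, then it survives.
\item[(c)] If $C$ is critical, then it survives iff it is linear. In that case there is a state $a$ such that, for every $n$, every configuration of depth $n$ with root state $a$ has a $C$-flip at depth $n$ that descends from a flip at the root.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By~\eqref{eq:flips}, the expected number of $C$-flips at depth $n$ that descend from $C$-flips at the root tends to~$0$.

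(b) Choose $K$ such that $M_C^{[K]}$ is irreducible with spectral radius above $1$. In the process of kinds, discard the children of all vertices of arity above $K$. Equation~\eqref{eq:flips} then holds with $M^{[K]}$ in place of $M$. A vertex carries fewer than $|S|$ flips, so the expected generation sizes grow exponentially. The mean matrix thus has spectral radius above $1$, and Proposition~\ref{prop:harris} applies.

(c) Let $m$ be a positive row vector with $mM_C=m$. Give a $C$-flip of type $(a,b)$ the weight $m(a,b)/\nu(a)$, and give a kind the total weight of its flips. By~\eqref{eq:flips} with $n=1$, the expected total weight of the children of a $C$-flip that are themselves $C$-flips equals its own weight. So the total weight $W_n$ of generation $n$ is a nonnegative martingale.

Suppose that $C$ is linear, and start from a kind $(a,\{b\})$. Every generation has at most one vertex, so $W_n$ is bounded. Its limit then has expectation $W_0>0$, and $C$ survives.

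Suppose conversely that $C$ survives. The vector $Z_n$ that counts the kinds in generation $n$ is a Markov chain, and $W_n$ is a linear function of $Z_n$ with positive coefficients. Since $W_n$ converges, on the event of survival $Z_n$ stays in a finite set of nonzero vectors. Hence the chain has a recurrent state $z\neq0$. Started at $z$, it visits every reachable state infinitely often. As $W_n$ converges, all these states have the same weight, so $W_n$ is almost surely constant.

Call a kind \emph{rigid} if the process started from it satisfies $W_n=W_0$ almost surely for all $n$. A sum of independent random variables is constant only if every summand is. Therefore every kind in $z$ is rigid, and every kind that can descend from a rigid kind is rigid. Let $(a,B)$ be a rigid kind of least weight. Each generation descending from it consists of rigid kinds whose weights add up to that least weight. So each generation consists of exactly one vertex. This proves the last claim of~(c) for the state $a$.

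It remains to show that $C$ is linear. Let $(c,e)\in C$ and $b\in B$. There is a path from $(c,e)$ to $(a,b)$. By~\eqref{eq:flips}, the process started from $(a,B)$ contains with positive probability a vertex $u$ with $X_u=c$ and $e\in B_u$. If a flip of type $(c,e)$ could have descendants in $C$ at two vertices of the same depth, then this process could have a generation with two vertices. We have just excluded this.
\end{proof}

Linearity refers to configurations of all depths, but it can be checked on triples of states. Let $\Delta_C$ be the least set of triples such that
\begin{itemize}
\item $(a,b,b)\in\Delta_C$ for all $(a,b)\in C$, and
\item if $(a,b),(a,b')\in C$ and $(t(a),t(b),t(b'))\in\Delta_C$ for some translation $t$, then $(a,b,b')\in\Delta_C$.
\end{itemize}

\begin{lemma}\label{lem:triples}
A component $C$ is superlinear iff there are a rule $g$, an argument vector $x$, positions $i\ne j$ and states $b,b'$ such that $(x_i,b),(x_j,b')\in C$ and
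\[
  \big(g(x),\ g(x[i\leftarrow b]),\ g(x[j\leftarrow b'])\big)\in\Delta_C .
\]
\end{lemma}
\begin{proof}
Suppose that two $C$-flips at different vertices of the same depth descend from one $C$-flip at the root. Let $w$ be the last common ancestor of the two vertices. At each vertex on the path from the root to $w$, its state and the two ancestor flips form a triple. By induction along the path, all these triples lie in $\Delta_C$. The rule at $w$ and the two ancestor flips at the children of $w$ give the required data.

Conversely, the membership in $\Delta_C$ is witnessed by a sequence of translations. Arrange them as a path above a vertex with rule $g$ and child states $x$. Extend the vertices that branch off this path to the same depth, keeping their states. In the resulting configuration, the two $C$-flips at positions $i$ and $j$ descend from one $C$-flip at the root.
\end{proof}

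The spectral radii are located by the test of Esparza, Gaiser and Kiefer.

\begin{lemma}[\cite{EGK}]\label{lem:egk}
Let $A$ be a finite, nonnegative, irreducible matrix.
\begin{enumerate}
\item[(a)] If $(\Id-A)v=0$ for some $v\neq0$, then $\rho(A)\le1$ iff the entries of $v$ are all positive or all negative.
\item[(b)] Otherwise, let $x$ solve $(\Id-A)x=(1,\ldots,1)^\top$. Then $\rho(A)\le1$ iff all entries of $x$ are at least $1$, $Ax\le x$, and $Ax\ne x$.
\end{enumerate}
\end{lemma}

In case~(a) the number $1$ is an eigenvalue, so $\rho(A)\le1$ means $\rho(A)=1$. In case~(b) it is not, so $\rho(A)\le 1$ means $\rho(A)<1$. The test thus separates all three classes of components.

Let the input be a finite list of rules, given by their tables, together with rational $p$ and $\nu$. The algorithm proceeds as follows.
\begin{enumerate}
\item Compute $M$ and its components. A component without edges is subcritical.
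\item Classify the other components by Lemma~\ref{lem:egk}. If one is supercritical, answer ``no''.
\item Test each critical component by Lemma~\ref{lem:triples}. If one is linear, answer ``no''.
\item Answer ``yes''.
\end{enumerate}
The number of translations is polynomial in the size of the tables. Step~2 takes $O(|S|^6)$ arithmetic operations, and Gaussian elimination is strongly polynomial~\cite{GLS}. Step~3 is a graph search on at most $|S|^3$ triples, followed by a scan of the tables. Together with Lemmas~\ref{lem:reduce} and~\ref{lem:survive}, this yields:

\begin{theorem}\label{thm:pivot}
The pivot tree is almost surely finite iff every component is either subcritical, or critical and superlinear. For finitely many rules, this can be decided in strongly polynomial time.
\end{theorem}

\subsection{Case study: A family of critical automata}\label{sub:family}

The second example of the introduction has linear critical components, but its rules distinguish the children by position. One might expect that symmetric rules cannot follow a single path forever, since ties between children are unavoidable. We show that they can.

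\begin{proposition}\label{prop:family}
There is an automaton with finitely many rules, all of arity at least two, and a fixed point with $\rho(M)=1$ that is not endogenous.
\end{proposition}
\begin{proof}
Fix an integer $L\ge64$ so large that $\beta:=e^{-L/16384}$ satisfies $2L\beta<1$. The states are $\bot$ and all $(\ell,x)$ with a \emph{label} $\ell\in\{1,\ldots,L\}$ and a \emph{bit} $x\in\{0,1\}$. The arity $k$ is uniform on $\{L+1,\ldots,2L\}$. A label is \emph{lonely} if exactly one child has it. If no label is lonely, the rule returns $\bot$. Otherwise it selects the child with the least lonely label and returns $(k-L,x)$, where $x$ is the bit of that child. These rules are symmetric.

Consider the laws with $\nu(\ell,0)=\nu(\ell,1)=q_\ell/2$ and $1/(2L)\le q_\ell\le 1/L$ for all $\ell$. Let $U$ be the number of lonely labels among $j$ independent samples, where $L\le j\le 2L$. Then
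\[
  \E U=\sum_\ell j q_\ell(1-q_\ell)^{j-1}\ \ge\ \frac L2\Big(1-\frac1L\Big)^{2L}\ \ge\ \frac L{32}.
\]
Changing one sample changes $U$ by at most $2$. The bounded differences inequality~\cite{BLM} gives
\[
  \Prob(U\le1)\ \le\ \Prob\big(U\le \E U-L/64\big)\ \le\ \exp\Big(-\frac{2(L/64)^2}{4\cdot 2L}\Big)=\beta .
\]
So one step of the recursion gives each label a probability between $(1-\beta)/L$ and $1/L$, and it keeps the bit fair. By Brouwer's theorem, one of these laws is a fixed point. It has full support, since all children can have the same label.

Call a pair a \emph{bit pair} if its two states have the same label. Translations map bit pairs to bit pairs or to equal states, so $M$ is block triangular. A translation can map some pair to a non-bit pair only if at most one label is lonely among the other children. Hence the block of non-bit pairs has row sums at most $2L\beta<1$.

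At a vertex with state $(\ell,x)$, there is exactly one child whose bit matters. So the vector that assigns $\nu(\ell,x)$ to the pair $((\ell,x),(\ell,1-x))$ is a positive left eigenvector of the block of bit pairs, with eigenvalue $1$. Therefore $\rho(M)=1$.

Finally, condition on $\omega_n$ and on the states at depth $n$ without their bits. The root is then either $\bot$, or it carries the fair bit of one determined vertex. Thus $\pi_n(\ell,x)\le1/2$ for all $n$, and $\nu$ is not endogenous.
\end{proof}

The pivot tree of this automaton is critical, but it contains the infinite path of selected children whenever $X_o\ne\bot$. So the spectral radius alone does not determine endogeny, even for automata.

\section{Characterizing endogeny with the pivot tree}\label{sec:endo}

We begin with the supercritical case. For the binary tree this is due to Warren~\cite{Warren}. As in the inconsistency witnesses of~\cite{EGK}, the point is that the trivial fixed point repels along a Perron direction.

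\begin{lemma}\label{lem:unstable}
If $\nu$ is endogenous, then no component is supercritical.
\end{lemma}
\begin{proof}
Let $m_n(a,b)=\E[\pi_n(a)\pi_n(b)]$. This is the joint law of the two root values obtained by feeding $F_n$ with two independent samples. Hence $m_{n+1}$ is the law of $(g(Y_1,\ldots,Y_k),g(Y'_1,\ldots,Y'_k))$, where the $(Y_i,Y_i')$ are independent with law $m_n$.

Put $\eta_n=\min_c m_n(c,c)/\nu(c)$. Since $\nu(c)^2\le m_n(c,c)\le\nu(c)$, we have $0<\eta_n\le1$. By endogeny, $\eta_n\to1$ and $m_n(a,b)\to0$ for $a\ne b$.

Suppose that $C$ is supercritical. Choose $K$ and a positive vector $r$ with $M_C^{[K]}r=\lambda r$ and $\lambda>1$. Count only the outcomes in which the arity is at most $K$ and exactly one argument has $Y_i\ne Y_i'$. This gives, for $(c,e)\in C$,
\[
  m_{n+1}(c,e)\ \ge\ \eta_n^K\sum_{(a,b)\in C}m_n(a,b)\,M^{[K]}_{(a,b),(c,e)} .
\]
So $s_n=\sum_{(a,b)\in C}m_n(a,b)\,r(a,b)$ satisfies $s_{n+1}\ge\eta_n^K\lambda s_n$. As $s_0>0$, the sequence is positive and eventually increasing. This contradicts $s_n\to0$.
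\end{proof}

\subsection{An eigenvector that is a squared distance}

We borrow the notion of a congruence from universal algebra. An equivalence relation $\theta$ on $S$ is a \emph{congruence} if every translation maps equivalent states to equivalent states. The rules then induce a \emph{quotient} recursion on $S/\theta$. The image of $\nu$ is a fixed point of the quotient, and the classes of the $X_u$ form its tree process. If $\nu$ is endogenous, then so is its image. The pivot tree of the quotient is contained in the original one.

A congruence is \emph{minimal} if it is minimal among the congruences other than equality. If $|S|\ge2$, then one exists, since the full relation is a congruence. Let $R_\theta$ be the set of pairs of $\theta$-equivalent states. No edge leaves $R_\theta$, so every component is contained in $R_\theta$ or disjoint from it.

\begin{lemma}\label{lem:distance}
Suppose that no component is supercritical. Let $\theta$ be a minimal congruence and $R=R_\theta$. There are a map $h$ from $S$ to a Euclidean space and a number $\lambda\in[0,1]$ such that $d(a,b)=\|h(a)-h(b)\|^2$ is strictly positive on $R$ and satisfies $M_Rd=\lambda d$.
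\end{lemma}
\begin{proof}
We first show that $M_R$ is finite. Choose a component $C\subseteq R$ that no edge leaves. Translations map pairs of $C$ to pairs of $C$ or to equal states. So the equivalence relation generated by $C$ is a congruence, and by minimality it is $\theta$. The sum of row $(a,b)$ of $M$ is the total weight of the translations with $t(a)\ne t(b)$. This quantity is symmetric in $a$ and $b$, and it satisfies the triangle inequality. It is finite on $C$, because $C$ is not supercritical. Hence it is finite on all of $R$. It follows that $\rho(M_R)\le1$.

Let $\mathcal K$ be the set of all functions on $R$ of the form $\|h(a)-h(b)\|^2$. Direct sums and rescaling of the maps $h$ show that $\mathcal K$ is a convex cone. It is closed: we may take $h$ in dimension $|S|$ with one point of each $\theta$-class at the origin, and then pass to convergent subsequences. If $d\in\mathcal K$ comes from $h$, then $M_Rd$ is a convergent nonnegative combination of the functions that come from $h\circ t$, with $t$ a translation. So $M_R\mathcal K\subseteq\mathcal K$.

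The elements of $\mathcal K$ whose entries sum to $1$ form a nonempty compact convex set. The map that sends $d$ to the normalization of $d+M_Rd$ is continuous on this set. By Brouwer's theorem it has a fixed point $d$. Then $M_Rd=\lambda d$ for some $\lambda\ge0$, and $\lambda\le\rho(M_R)\le1$.

Let $h$ represent $d$, and write $a\sim b$ if $a$ and $b$ are $\theta$-equivalent and $h(a)=h(b)$. If $a\sim b$ and $a\neq b$, then $(M_Rd)(a,b)=\lambda d(a,b)=0$. So $t(a)\sim t(b)$ for every translation $t$, and $\sim$ is a congruence. It is strictly smaller than $\theta$, because $d\ne0$. By minimality it is equality, so $d$ is strictly positive on $R$.
\end{proof}

\subsection{Proving endogeny from finiteness}

We need the Efron--Stein inequality together with its case of equality. Let $Y=(Y_u)$ be finitely many independent random variables with finite ranges, let $Y'$ be an independent copy, and let $H$ take values in a Euclidean space. Then
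\begin{equation}\label{eq:es}
  \E\|H(Y)-H(Y')\|^2\ \le\ \sum_u\E\|H(Y)-H(Y[u\leftarrow Y'_u])\|^2 .
\end{equation}
Indeed, in the orthogonal decomposition $H=\sum_AH_A$ over sets $A$ of coordinates~\cite[Chapter~8]{OD}, the two sides are $2\sum_{A\ne\emptyset}\E\|H_A\|^2$ and $2\sum_A|A|\,\E\|H_A\|^2$. In case of equality, $H$ is therefore a constant plus a sum of functions of single coordinates. This implies that almost surely
\begin{equation}\label{eq:additive}
  H(Y')-H(Y)=\sum_u\big(H(Y[u\leftarrow Y'_u])-H(Y)\big).
\end{equation}

\begin{proposition}\label{prop:suff}
If the pivot tree is almost surely finite, then $\nu$ is endogenous.
\end{proposition}
\begin{proof}
Take a counterexample with as few states as possible. Then $|S|\ge2$. Let $\theta$ be a minimal congruence. The quotient has fewer states and an almost surely finite pivot tree, so it is endogenous. By Theorem~\ref{thm:pivot}, no component is supercritical. Let $h$, $d$ and $\lambda$ be as in Lemma~\ref{lem:distance}.

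Let $X'$ be a second family of states, conditionally independent of $X$ given $\omega$ and with the same conditional law. Since the quotient is endogenous, $X_u$ and $X'_u$ are almost surely $\theta$-equivalent at every vertex $u$. Let $m$ be the law of $(X_o,X_o')$. Since $\nu$ is not endogenous, $\gamma:=\Prob(X_o\ne X_o')$ is positive. As $d$ is positive on $R=R_\theta$, so is
\[
  \delta:=\E\|h(X_o)-h(X_o')\|^2=\sum_{(a,b)\in R}m(a,b)\,d(a,b).
\]

Fix $n$ and put $H=h\circ F_n$. Given $\omega$, the states $X_u$ with $u\in L_n$ are independent, and the $X'_u$ are an independent copy of them. Apply~\eqref{eq:es} conditionally on $\omega$ and take expectations. The left side becomes $\delta$. To evaluate the right side, condition on $\omega_n$ only. Then $(X_u,X_u')$ has law $m$ and is independent of the other states of $X$ on $L_n$, which are independent with law $\nu$. By~\eqref{eq:paths}, the right side becomes
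\[
  \sum_{(a,b)\in R}m(a,b)\,(M_R^n d)(a,b)=\lambda^n\delta\le\delta .
\]
So equality holds in~\eqref{eq:es} for almost every $\omega$, and~\eqref{eq:additive} holds almost surely with $Y=X$ and $Y'=X'$.

If $X_o\ne X_o'$, then the left side of~\eqref{eq:additive} is nonzero. So some $u\in L_n$ satisfies $F_n(X[u\leftarrow X'_u])\ne F_n(X)$, and this $u$ is pivotal. Hence the pivot tree reaches depth $n$ with probability at least $\gamma$, for every $n$. It is then infinite with probability at least $\gamma$, a contradiction.
\end{proof}

\subsection{Proving finiteness from endogeny}

For a general function of independent inputs, the presence of a pivotal input does not keep the function away from being constant. For instance, the indicator function of a Hamming code has a pivotal coordinate at every point, yet it is almost always zero. The additional property we exploit is an upper bound on the number of effective flips in \emph{every} configuration.

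\begin{proposition}\label{prop:nec}
If $\nu$ is endogenous, then the pivot tree is almost surely finite.
\end{proposition}
\begin{proof}
Take a counterexample with as few states as possible. Then $|S|\ge 2$. By Lemma~\ref{lem:unstable}, no component is supercritical. By Lemmas~\ref{lem:reduce} and~\ref{lem:survive}, some component $C$ survives, and it is critical and linear. Let $a$ be the state from Lemma~\ref{lem:survive}(c).

We first show that no edge leaves $C$. Let $\theta$ be a minimal congruence and $R=R_\theta$. If $C$ were disjoint from $R$, then an infinite chain of $C$-flips would give an infinite chain of flips in the quotient. The quotient is endogenous, so it would be a smaller counterexample. Hence $C\subseteq R$. Take $d$ and $\lambda$ from Lemma~\ref{lem:distance}, and a positive row vector $m$ with $mM_C=m$. With sums over $C$,
\[
  \sum m\cdot d\ =\ \sum m\cdot (M_C\,d|_C)\ \le\ \sum m\cdot (M_Rd)\ =\ \lambda\sum m\cdot d\ \le\ \sum m\cdot d .
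\]
So the first inequality is an equality. Since $m$ and $d$ are strictly positive, there is no edge from $C$ to $R\setminus C$. No edge leaves $R$, so no edge leaves $C$.

Fix $n$ and $\omega_n$. For $x\in S^{L_n}$, let $\kappa(x)$ be the number of $C$-flips at depth $n$ that change $F_n(x)$. Since no edge leaves $C$, each of these flips descends from a $C$-flip at the root. There are fewer than $|S|$ flips at the root. By linearity, the descendants in $C$ of each of them sit at a single vertex of $L_n$, which carries fewer than $|S|$ flips. Together with the choice of $a$, we get
\begin{equation}\label{eq:rates}
  \kappa(x)\le|S|^2\ \text{ for all } x, \qquad\qquad \kappa(x)\ge1\ \text{ whenever } F_n(x)=a .
\end{equ}

Consider the continuous-time Markov chain on $S$ that jumps from $b$ to $c$ at rate $1$ for each $(b,c)\in C$, and let $Q$ be its generator. The entries of $\nu e^{-\tau Q}$ sum to $1$. Since $\nu$ has full support, they are positive for some $\tau>0$, which does not depend on $n$. Run independent copies of the chain at the vertices of $L_n$, each started with the law $\nu e^{-\tau Q}$. Let $x(s)$ be the vector of states at time $s$. The entries of $x(\tau)$ are independent with law $\nu$, so $F_n(x(\tau))$ has law $\pi_n$.

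The value $F_n(x(s))$ changes at rate $\kappa(x(s))$. By the lower bound in~\eqref{eq:rates}, it differs from $a$ at some time in $[0,\tau]$ with probability at least $1-e^{-\tau}$. By the upper bound and the strong Markov property, it then keeps its value from the first such time until time $\tau$ with probability at least $e^{-|S|^2\tau}$. Therefore
\[
  \pi_n(a)\ \le\ 1-(1-e^{-\tau})\,e^{-|S|^2\tau}
\]
for all $n$ and all $\omega_n$. But endogeny implies $\pi_n(a)\to1$ on an event of probability $\nu(a)>0$. This is a contradiction.
\end{proof}

Propositions~\ref{prop:suff} and~\ref{prop:nec}, together with Theorem~\ref{thm:pivot}, solve both problems of the introduction.

\begin{theorem}\label{thm:main}
For every recursion on a finite set and every fixed point $\nu$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\nu$ is endogenous;
\item[(2)] the pivot tree is almost surely finite;
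\item[(3)] every component of the pair matrix is either subcritical, or critical and superlinear.
\end{enumerate}
Given finitely many rules by their tables, and rational $p$ and $\nu$, these conditions can be decided in strongly polynomial time.
\end{theorem}

\subsection{Case study: Automata with two states}

Theorem~\ref{thm:main} explains why the spectral radius suffices in the two-state setting of~\cite{JPS}: there, linear critical components cannot occur. It also removes the moment assumption.

\begin{corollary}
Let $|S|=2$, let all rules be symmetric, and suppose that some rule has arity other than~$1$. A fixed point of full support is endogenous iff the expected number of pivotal children of the root is at most~$1$.
\end{corollary}
\begin{proof}
Exchanging the two pairs leaves $M$ unchanged. So every component has the same spectral radius, namely the row sum of $M$. By~\eqref{eq:flips}, this is the expected number of pivotal children of the root. It remains to exclude a linear critical component $C$.

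A vertex carries only one flip, so by linearity each $C$-flip has at most one child that is a $C$-flip. The mean matrix in~\eqref{eq:flips}, restricted to $C$, is thus substochastic. It is also irreducible with spectral radius $1$, so it is stochastic. Hence each $C$-flip has exactly one such child. If all arguments of a symmetric rule are equal, then all of its positions behave alike, and this is only possible in arity~$1$.

If $C$ contains both pairs, we apply this observation to every rule and find that all rules are unary. Otherwise $C=\{(a,b)\}$, and no translation exchanges $a$ and $b$. Any rule that takes the value $a$ then also takes it at $(a,\ldots,a)$, so it is the unary identity. The fixed-point equation for $\nu(a)$ now shows that such rules have total probability~$1$. In both cases all rules are unary, contrary to the assumption.
\end{proof}

The examples of the introduction can be read off in the same way. For a fixed point of full support, both have the critical components $\{(0,1)\}$ and $\{(1,0)\}$. In the first example they are superlinear, as witnessed by $0\vee0$ and $1\wedge1$. In the second they are linear.

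\section{Conclusions}\label{sec:concl}

Endogeny of a finite-state recursion is equivalent to the extinction of one branching process, its pivot tree. The only failures of endogeny that the spectral radius misses come from linear critical components, and these do occur for automata. The component-wise test of~\cite{EGK}, supplemented by a search on triples of states, decides endogeny in strongly polynomial time.

Our algorithm takes the fixed point as part of its input and does not address how to find one. Our proofs use the finiteness of $S$ throughout, and we make no claim about infinite state sets. It would be interesting to determine how fast $\pi_n$ converges in the critical endogenous case.

\end{document}
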